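\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\met}{\mathrm{met}}
\newcommand{\tri}{\null\hfill$\triangle$}

\title[Projectivity and unimodularity]{Projectivity and Unimodularity for Higher-Categorical Associahedra}
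\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Backman, Bottman, and Poliakova associated a categorical $n$-associahedron to each rooted plane tree and realized it by a complete fan, the velocity fan. We prove that the velocity fan is projective if and only if at most two vertices of each depth have children. We then construct the insertion fan, which is piecewise-unimodularly isomorphic to the velocity fan and is projective for every 2-associahedron. It follows that every 2-associahedron is a permutahedroid, and that its canonical flag triangulation is dual to a Delzant polytope. For arbitrary $n$, we determine which trees admit a realization that is projective, unimodular, and compatible with truncation. The insertion fan is such a realization whenever one exists.
\end{abstract}

\maketitle

\section{Introduction}

Among the many polytopal realizations of the associahedron, Loday's \cite{Lod} stands out for its arithmetic: its normal fan is smooth and has 0-1 ray generators. Bottman \cite{Bot} introduced the 2-associahedra $W_{\mathbf n}$ in connection with functoriality for Fukaya categories and conjectured that they too are polytopes. They record the degenerations of an arrangement of vertical lines in the plane with $n_i$ marked points on the $i$th line.

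Backman, Bottman, and Poliakova \cite{BBP24} extended these posets to the categorical $n$-associahedra $\cK(\cT)$, indexed by rooted plane trees $\cT$ of depth $n$. Their main theorem says that $\cK(\cT)$ is the face poset of a complete fan, the \emph{velocity fan} $\cF(\cT)$. This fan retains much of the arithmetic of Loday's. Its lattice points are the integral metric $n$-bracketings, it has a canonical smooth flag triangulation, and each of its cones is unimodularly equivalent to a union of cones in the braid arrangement.

Call a vertex \emph{fertile} if it has a child. In \cite{BBP24} the velocity fan was shown to be projective for concentrated trees, which have one fertile vertex at each depth less than $n$, and the general case was left for future work. As reported in \cite{BBP26}, Pilaud then found that the velocity fan of $W_{1,1,1}$ is not projective; this is the only failure among the 3-dimensional 2-associahedra. The note \cite{BBP26} also announces that a modified fan, the \emph{barycentric velocity fan} found by OpenAI's Astra model, is projective for every tree, and it reports a Lean formalization. The modification gives up the integral structure: the canonical triangulation of the barycentric fan is polytopal but no longer smooth.

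This leaves two questions. Which velocity fans are projective? And when they are not, can projectivity be gained without losing the integral structure? Our first result answers the first question for every tree.

\begin{theorem}\label{thm:velocity}
The velocity fan $\cF(\cT)$ is projective if and only if $\cT$ has at most two fertile vertices at each depth. In particular, the velocity fan of $W_{\mathbf n}$ is projective if and only if at most two lines carry marked points.
\end{theorem}

For the second question, we consider piecewise-linear bijections from the complex of metric $n$-bracketings to Euclidean space, which we call \emph{realizations}. A realization is \emph{unimodular} if it matches integral metric $n$-bracketings with lattice points. It is \emph{layered} if truncating the tree amounts to deleting the last blocks of coordinates (Definition \ref{def:realization}). The velocity fan has both properties, and the second underlies the fiber products of fans in \cite[\S7]{BBP24}. We construct another layered unimodular realization, the \emph{insertion fan} $\cI(\cT)$, and prove that it is projective as often as possible.

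\begin{theorem}\label{thm:insertion}
The insertion fan $\cI(\cT)$ is a complete fan with face poset $\cK(\cT)$, and it is piecewise-unimodularly isomorphic to $\cF(\cT)$. The following are equivalent.
\begin{enumerate}
\item At each depth, the fertile vertices of $\cT$ are all siblings or are at most two in number.
\item The insertion fan $\cI(\cT)$ is projective.
\item Some layered unimodular realization of $\cT$ is projective.
\end{enumerate}
\end{theorem}

Every tree of depth two satisfies (1). We therefore obtain Bottman's conjecture with the integral structure intact. The term \emph{permutahedroid} is from \cite{BBP24} and is recalled in \S\ref{s:delzant}.

\begin{corollary}\label{cor:delzant}
Let $\cT$ satisfy condition (1) of Theorem \ref{thm:insertion}; for instance, let $\cK(\cT)$ be any 2-associahedron. Then $\cI(\cT)$ is the normal fan of a lattice permutahedroid. Modulo its lineality space, the canonical flag triangulation of $\cI(\cT)$ is the normal fan of a Delzant polytope.
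\end{corollary}

Condition (1) first fails for a 4-dimensional 3-associahedron, given by three lines in two planes with one point on each line. Our obstruction for such trees uses layeredness, and we do not know whether that hypothesis can be dropped from (3).

\subsection{Methods and related work}

In \S\ref{s:histories} we view a metric $n$-bracketing as a process in which the vertices of $\cT$ separate over time. This is in the spirit of the velocity interpretation in \cite{BBP24} and of the colliding particles in \cite{BLS}.

In \S\ref{s:insertion} we add the vertices one at a time. The possible positions of a new vertex form a line which runs around a metric tree, and we take arc length as the new coordinate. For the graphs of 2-associahedra, the corresponding point-removal maps were studied by Backman, Hoang, and Poliakova \cite{BHP}. Exponential weights like ours appear along the deletion tower of the weak order in \cite{Rea, Pol}.

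In \S\ref{s:velocity} we build a support function for the velocity fan from terms at rapidly decreasing scales. This standard device is used in a similar way for the permuto-associahedron in \cite{CL}. Both negative results are proved in \S\ref{s:chords}, and they come from chords in a single dodecagon.

\section{Metric $n$-bracketings as histories}\label{s:histories}

Fix a rooted plane tree $\cT$ of depth $n$. Let $V^k$ be its set of depth $k$ vertices, listed as $u^k_1<_\cT u^k_2<_\cT\cdots$ in lexicographic order, and put $m=\sum_{k=1}^n(|V^k|-1)$. We write $\pi(u)$ for the parent of $u$ and $\pi(\cT)$ for the tree obtained by deleting $V^n$.

\subsection{$n$-bracketings}

We recall the definitions of \cite[\S\S2.1, 3.2]{BBP24}. A \emph{$k$-bracket} is a tuple $A=(A^0,\dots,A^k)$ of nonempty sets $A^i\subseteq V^i$ such that $\pi(A^i)\subseteq A^{i-1}$ and $A^i$ meets the children of each vertex in a consecutive set. It \emph{lies over} $\pi(A)=(A^0,\dots,A^{k-1})$. We write $u\in A$ for $u\in A^k$, and two $k$-brackets are \emph{disjoint} if no $u$ belongs to both. Containment is componentwise. The \emph{maximum} $k$-bracket is $(V^0,\dots,V^k)$, and a \emph{singleton} bracket is one whose components are all singletons.

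\begin{definition}
An \emph{$n$-bracketing} is a set $\sB$ of brackets with a partial order, called \emph{height}, satisfying the following conditions.
\begin{enumerate}[label=(B\arabic*)]
\item $\sB$ contains all maximum and singleton brackets and is closed under $\pi$.
\item Any two $k$-brackets in $\sB$ are disjoint or nested.
\item For $\tilde A\in\sB$, each child of a vertex $u\in\tilde A$ belongs to a bracket of $\sB$ over $\tilde A$. If one such bracket $A$ properly contains another, then each $v\in A$ belongs to one that is properly contained in $A$.
\item Distinct brackets are comparable exactly when they are disjoint and lie over the same bracket. The singleton brackets of siblings are ordered as in $\cT$. If $A_1\subseteq A_1'$ and $A_2\subseteq A_2'$, and both $(A_1,A_2)$ and $(A_1',A_2')$ are comparable pairs, then they are ordered in the same way.
\end{enumerate}
The poset $\cK(\cT)$ consists of the $n$-bracketings, ordered by inclusion compatibly with height.

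A \emph{metric $n$-bracketing of type $\sB$} is given by a real function $\ell$ on brackets. It vanishes outside $\sB$ and on singleton brackets, and it is positive on the remaining nonmaximum brackets of $\sB$. For each nonsingleton $\tilde A\in\sB$, its sum over any nonempty maximal chain of brackets of $\sB$ over $\tilde A$ must equal $\ell(\tilde A)$. It is \emph{integral} if $\ell$ is integer-valued.\tri
\end{definition}

The metric $n$-bracketings of type at most $\sB$ form a polyhedral cone $\tau^\met(\sB)$ with coordinates $\ell(A)$. These cones form an abstract fan with face poset $\cK(\cT)$ \cite[\S3]{BBP24}. A function is \emph{piecewise-linear} if it is linear on each of them.

\subsection{States and histories}

A morphism of rooted plane trees preserves the root and the parent relation, and is weakly order-preserving on the children of each vertex.

\begin{definition}
A \emph{state} is a surjective morphism $\cT\to S$, up to isomorphism of $S$. Its fibers are called \emph{classes}. We write $S\preceq S'$ if $\cT\to S$ factors through $\cT\to S'$. The largest state is $\cT$, and the smallest is a path, denoted $\bullet$. For $u\in V^k$, let $\pos_S(u)$ be the lexicographic position of the class of $u$ among the depth $k$ vertices of $S$.

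A \emph{history} is a left-continuous, weakly increasing family $H=(S_t)_{t\in\bR}$ of states with $S_t=\bullet$ for $t\ll0$ and $S_t=\cT$ for $t\gg0$. The set of histories is $\cH(\cT)$.\tri
\end{definition}

Fix a history $H$. For distinct $u,v\in V^k$, let $\delta(u,v)$ be the last time at which they share a class. Write $u<_Hv$, and say that $v$ is \emph{above} $u$, if at some time their classes are distinct siblings with that of $u$ first. The order is then the same whenever these classes are distinct siblings.

The classes at time $t$ of $u$ and its ancestors form a bracket $A_t(u)$, which we call \emph{alive} at time $t$. Each such bracket is alive on an interval, its \emph{lifetime}. Put $\ell(A)=0$ if $A$ is a singleton bracket. Otherwise let $\ell(A)$ be the time at which $A$ dies if $A$ is a maximum bracket, and the length of its lifetime if it is not.

\begin{lemma}
Sending $H$ to the brackets $A_t(u)$, with heights induced by $<_H$ and with the function $\ell$, is a bijection from histories to metric $n$-bracketings.
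\end{lemma}

\begin{proof}
In a history, the lifetimes of the brackets containing $u$ partition $\bR$, and this partition refines the one for $\pi(u)$. This gives (B1)--(B3) and the equations for $\ell$. Condition (B4) holds because morphisms preserve order.

Conversely, take a metric $n$-bracketing. The brackets containing $u$ form a chain $A_0\supsetneq\dots\supsetneq A_r$. Put $d_{-1}=-\infty$, $d_r=\infty$, and $d_i=\ell(A_0)+\dots+\ell(A_i)$ for $0\le i<r$. Declare $A_i$ alive for $d_{i-1}<t\le d_i$. By (B2), this does not depend on the choice of $u\in A_i$.

By (B3), $\pi$ maps the chain of $u$ onto the chain of $\pi(u)$, and each fiber is a maximal chain over its image. The equations for $\ell$ thus say that the lifetimes in a fiber partition the lifetime of the image. So at each time the living $k$-brackets partition $V^k$ and lie over living $(k-1)$-brackets. By (B4) they form a state, and these states increase with time. The two constructions are mutually inverse.
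\end{proof}

From now on we identify histories with metric $n$-bracketings. For a bracket $A$ of $H$, let $A^+$ and $A^-$ be the sets of children of vertices $u\in\pi(A)$ which lie above and below $A$, respectively. An \emph{event of $u$} is a function $\delta(x,x')$, where $x$ is $u$ or an ancestor of $u$. The values of these functions are the times at which $A_t(u)$ changes.

\begin{lemma}\label{lem:PL}
\begin{enumerate}[label=(\alph*)]
\item Each $\delta(u,v)$ is piecewise-linear, and $H$ is integral if and only if all $\delta(u,v)$ are integers. Restricting histories to a subtree containing the root maps cones linearly into cones.
\item For any coefficients $c$, the function $\sum_A c(A,A^+)\,\ell(A)$ is piecewise-linear.
\item The type of $H$ determines, and is determined by, the relation $<_H$ together with the weak ordering of the events of each vertex. In particular, the maximum and the minimum of two events of a vertex are piecewise-linear.
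\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\delta(u,v)=\sum_{A\ni u,v}\ell(A)$. Conversely, on each cone, $\ell(A)$ is zero, one of the functions $\delta$, or a difference of two of them. The brackets of a restricted history are the nonempty traces of the original brackets, and $\delta$ is unchanged.

(b) Suppose $A$ belongs to both $\sB'$ and $\sB$, where $\sB'\le\sB$. By (B3) and (B4), the two bracketings give the same set $A^+$.

(c) The chain of brackets containing $u$ carries the same information as the weak ordering of the events of $u$, and the heights carry the same information as $<_H$. The difference of two events of $u$ thus has constant sign on the relative interior of each cone.
\end{proof}

For a state $S$, let $H_S$ be the history which is $\bullet$ for $t\le0$, is $S$ on $(0,1]$, and is $\cT$ for $t>1$. Given a chain $\bullet\prec S_1\prec\dots\prec S_r\prec\cT$, the histories $H_{S_i}$ lie in a common cone, and
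\begin{equation}\label{eq:chain}
\lambda_0H_\bullet+\lambda_1H_{S_1}+\dots+\lambda_rH_{S_r}\qquad(\lambda_0\in\bR,\ \lambda_1,\dots,\lambda_r\ge0)
\end{equation}
is the history which leaves $\bullet$ at time $\lambda_0$ and spends time $\lambda_i$ in $S_i$. It is integral exactly when all $\lambda_i$ are integers. Every history has this form.

A \emph{fusion class} of a state is a class with at least two elements, all of whose ancestor classes are singletons. The states $\sC\ne\bullet$ with exactly one fusion class are the \emph{collisions} of \cite[\S2.3]{BBP24}. They index the atoms of $\cK(\cT)$, and $\tau^\met(\sB)$ is generated by $\pm H_\bullet$ and the $H_\sC$ with $\sC\le\sB$ \cite[\S3.3]{BBP24}. Any state $S\neq\bullet$ splits into collisions $\sC_1,\dots,\sC_r$, one for each fusion class, and $H_S=\sum_i H_{\sC_i}$.

\subsection{Realizations}

\begin{definition}\label{def:realization}
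A \emph{realization} of $\cT$ is a piecewise-linear bijection $\Phi\colon\cH(\cT)\to\bR^m$. The images of the cones $\tau^\met(\sB)$ then form a complete fan with face poset $\cK(\cT)$. We call $\Phi$
\begin{itemize}
\item \emph{projective} if this fan is the normal fan of a polytope;
\item \emph{unimodular} if it maps the integral histories onto $\bZ^m$;
\item \emph{layered} if $\Phi=(\Phi^1,\dots,\Phi^n)$, with $\Phi^k$ valued in $\bR^{|V^k|-1}$, and each $(\Phi^1,\dots,\Phi^k)$ is truncation to depth $k$ followed by a realization of the truncated tree.\tri
\end{itemize}
\end{definition}

We use the following results of Backman, Bottman, and Poliakova.

\begin{theorem}[{\cite[\S\S4, 5.5]{BBP24}}]\label{thm:BBP}
There is a unimodular realization $\Gamma$, whose fan is $\cF(\cT)$, such that for $S$ a collision or $\bullet$,
\begin{equation}\label{eq:rho}
\Gamma(H_S)^k_i=\pos_S(u^k_i)-\pos_S(u^k_{i+1})+1 .
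\end{equation}
Moreover, truncation maps each cone of $\cH(\cT)$ onto a cone of $\cH(\pi(\cT))$.
\end{theorem}

The collisions into which a state splits act on disjoint intervals of $V^k$. Hence $\pos_\cT-\pos_S$ is additive over them, and \eqref{eq:rho} holds for all states. By \eqref{eq:chain}, for $t_0\ll0$,
\begin{equation}\label{eq:Gamma}
\Gamma(H)^k_i=t_0+\int_{t_0}^\infty\bigl(\pos_{S_t}(u^k_i)-\pos_{S_t}(u^k_{i+1})+1\bigr)\,dt .
\end{equation}
In particular, $\Gamma$ is layered.

Recall that a complete fan is projective exactly when some function, linear on its cones, bends strictly convexly across every wall \cite[\S\S6.1, 7.2]{CLS}. We record two standard consequences.

\begin{lemma}\label{lem:tower}
Let $\cF$ and $\cF'$ be complete fans, and let $\pi$ be a linear surjection which maps each cone of $\cF$ onto a cone of $\cF'$.
\begin{enumerate}[label=(\alph*)]
\item If $\cF$ is projective, then so is $\cF'$.
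\item Let $\cF'$ be projective, and let $f_1,\dots,f_s$ be linear on the cones of $\cF$. Suppose that whenever a small open ball $O$ in a fiber of $\pi$ is cut in two by a wall of $\cF$, some $f_i$ is not affine on $O$, and the first such $f_i$ is convex on $O$. Then $\cF$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Divide out the lineality spaces. Then $\ker\pi$ meets each cone in a face, so it is spanned by some cone $\sigma\in\cF$. The cones $\pi(\tau)$ with $\tau\supseteq\sigma$ form the normal fan of a face of the polytope. They belong to $\cF'$ and cover the space, so this fan is $\cF'$.

(b) Let $h'$ be strictly convex for $\cF'$. If two adjacent chambers of $\cF$ have different images, then $h'\circ\pi$ bends strictly convexly across their wall. If they have the same image, then $h'\circ\pi$ does not bend there. In that case the span of the wall cannot contain $\ker\pi$, so the wall cuts a ball in some fiber. Hence $h'\circ\pi+\varepsilon f_1+\dots+\varepsilon^sf_s$ is strictly convex for small $\varepsilon>0$.
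\end{proof}

\section{The insertion fan}\label{s:insertion}

\subsection{Definition of the insertion fan}

Order the vertices of $\cT$ by depth, and within each depth by $<_\cT$. Our coordinates are indexed by the $m$ vertices $w$ which are not the first of their depth.

\begin{definition}
For a state $S$, put $\iota(S)_w=\epsilon+2j$. Here $\epsilon=1$ if the class of $w$ contains a vertex earlier than $w$, and $\epsilon=0$ otherwise. The number $j$ counts the sibling classes above the class of $w$ which contain a vertex earlier than $w$. The \emph{insertion fan} $\cI(\cT)$ consists of the cones
\[
\operatorname{cone}\{\iota(\sC):\sC\le\sB\}+\langle\one\rangle_\bR,\qquad \sB\in\cK(\cT).
\]
\tri
\end{definition}

\begin{example}
For a concentrated tree we always have $j=0$, and $\cI(\cT)=\cF(\cT)$. For $W_{2,1}$, let $a<b$ lie on the first line and $c$ on the second. The collision of $a$ with $b$ gives $(0,1,0)$. The collisions of the two lines give the following rays, where blocks are listed from bottom to top.
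\[
\begin{array}{ccccccc}
a|b|c&a|bc&a|c|b&ac|b&c|a|b&ab|c&c|ab\\
(1,0,0)&(1,0,1)&(1,0,2)&(1,0,3)&(1,0,4)&(1,1,0)&(1,1,2)
\end{array}
\]
\tri
\end{example}

Define $Z\colon\cH(\cT)\to\bR^m$ by $Z(H)=t_0\one+\int_{t_0}^\infty\iota(S_t)\,dt$ for $t_0\ll0$. Then $Z(H_S)=\iota(S)$ and $Z(H_\bullet)=\one$. If $w$ has depth $k$, then
\[
Z(H)_w=\sum_{A\ni w,\ |A^k|\ge2}\ell(A)+2\sum_{A:\ w\in A^-}\ell(A),
\]
where $A$ runs over the $k$-brackets of the restriction of $H$ to the vertices up to $w$. So $Z$ is piecewise-linear by Lemma \ref{lem:PL}, and it maps the cones $\tau^\met(\sB)$ onto the cones of $\cI(\cT)$.

\subsection{The insertion fan is a complete fan}

\begin{proposition}\label{prop:Z}
The map $Z$ is a layered unimodular realization.
\end{proposition}

Let $w$ be the last vertex of $\cT$, let $p=\pi(w)$, and let $\cT'=\cT\setminus w$. If $w$ is the only vertex of depth $n$, then restriction identifies $\cH(\cT)$ with $\cH(\cT')$, cones included. So assume $|V^n|\ge2$.

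Fix $H'\in\cH(\cT')$, and let $\cY$ be the set of its $n$-brackets $A$ with $p\in\pi(A)$. The \emph{successors} of $A\in\cY$ are the maximal members of $\cY$ properly contained in $A$. They are born when $A$ dies, and they lie over the same bracket, so they are linearly ordered by height. Regard each $A$ as an edge parametrized by its lifetime. This makes $\cY$ a plane metric tree, whose unbounded edges are the maximum bracket and the singleton brackets of the siblings of $w$.

The \emph{tour} of $A$ runs forward in time along the upper side of $A$, tours the successors of $A$ from highest to lowest, and returns along the lower side of $A$. Let $L$ be the tour of the maximum bracket, stopped if it runs off to $t=+\infty$. Then $L$ is a line, unbounded in both directions, and it is cut into finitely many open \emph{sides} by \emph{corners}.

\begin{lemma}\label{lem:tour}
The histories $H\in\cH(\cT)$ which restrict to $H'$ correspond bijectively to the points of $L$, and $Z(H)_w$ is an arc length parameter on $L$. The type of $H$ depends only on the type of $H'$ and on the side or corner.
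\end{lemma}

\begin{proof}
Let $s$ be the last time at which $w$ is not alone in its class, and let $A\in\cY$ be the bracket it accompanies at that time. Just after time $s$, the vertex $w$ occupies a gap in the ordered list of living members of $\cY$ contained in $A$. This list consists of $A$ if $A$ is still alive, and of the successors of $A$ otherwise. So $A$, $s$, and the gap specify a point of the tour.

These data determine $H$. Before time $s$, the vertex $w$ accompanies the living bracket that contains $A$. Each member of $\cY$ alive after time $s$ is contained in one alive just after $s$, so its position relative to $w$ is forced. It lies above $w$ exactly when the tour has already passed it on both sides. Conversely, these rules define a history of $\cT$ precisely when all siblings of $w$ end up below $w$, that is, when the point belongs to $L$.

It follows that $\iota(S_t)_w$ is the number of times the tour has passed through time $t$ before reaching our point. So $Z(H)_w$ is arc length, normalized to equal $t$ along the first side.

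Finally, the $n$-brackets of $H$ are of two kinds. There are those of $H'$, with $w$ adjoined for as long as it accompanies them. There are also the brackets $(\tilde A,\{w\})$, for $\tilde A\ni p$ alive after time $s$. This list and its heights depend only on the type of $H'$ and on the side or corner.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
We induct on the number of vertices. The coordinates other than $Z_w$ form the map $Z$ for $\cT'$, so $Z$ is a layered bijection by Lemma \ref{lem:tour}. If $H'$ is integral, then the corners of $L$ have integer times and integer coordinates. In that case $s$ is an integer if and only if $Z(H)_w$ is. By Lemma \ref{lem:PL}(a), $H$ is integral exactly when $H'$ is integral and $s\in\bZ$. So $Z$ is unimodular.
\end{proof}

The last assertion of Lemma \ref{lem:tour} also shows that deleting the coordinate $Z_w$ maps each cone of $\cI(\cT)$ onto a cone of $\cI(\cT')$.

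\subsection{A support function for the insertion fan}

\begin{proposition}\label{prop:insproj}
If $\cT$ satisfies condition (1) of Theorem \ref{thm:insertion}, then $\cI(\cT)$ is projective.
\end{proposition}

\begin{proof}
The condition passes to $\cT'$, so by induction $\cI(\cT')$ is projective. By Lemmas \ref{lem:tower}(b) and \ref{lem:tour}, it suffices to find a piecewise-linear function $f$ whose slope along $L$ increases strictly at each corner.

Let $p_1<_\cT\dots<_\cT p_q=p$ be the fertile vertices of depth $n-1$. In any state, those lying in the class of $p$ form a final segment $p_j,\dots,p_q$. This is trivial if $q\le2$, and it holds for siblings because a class meets a set of siblings in a consecutive set. This is our only use of the hypothesis at depth $n-1$.

Let $\nu$ be the number of vertices of $\cT$, and put $M=4\nu$. Give each child of $p_j$ the weight $3M^j$, and write $\mu$ for total weight. For $A\in\cY$, let $j(A)$ be the least $j$ with $p_j\in\pi(A)$. Set
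\[
\kappa(A)=M^{j(A)}-\sum_{i=0}^n|A^i|>0,
\]
\[
\alpha(A)=\mu(A^+)+\kappa(A),\qquad \beta(A)=\mu(A^+)+\mu(A^n)-\kappa(A).
\]
Summing over the $n$-brackets of $H$, define
\[
f(H)=\sum_{A\ni w,\ |A^n|\ge2}\alpha(A\setminus w)\,\ell(A)+\sum_{A:\ w\in A^-}\bigl(\alpha(A)+\beta(A)\bigr)\,\ell(A).
\]
In both sums $w\notin A^+$, so $A^+$ is the same for $H$ and $H'$. By Lemma \ref{lem:PL}(b), $f$ is piecewise-linear.

Along the upper side of $A\in\cY$, the length $\ell(A\cup w)$ grows at unit rate, so $f$ has slope $\alpha(A)$. Along the lower side, $\ell(A\cup w)$ shrinks and $\ell(A)$ grows at unit rate, with $w\in A^-$, so $f$ has slope $\beta(A)$. The following inequalities therefore cover all corners.

\emph{For each $A$, we have $\alpha(A)<\beta(A)$.} Indeed, $\mu(A^n)\ge3M^{j(A)}>2\kappa(A)$.

\emph{If $A'$ is below $A''$ among the successors of $A$, then $\beta(A'')<\alpha(A')$.} Indeed, $(A')^+$ contains $(A'')^+\sqcup(A'')^n$, and $\kappa$ is positive.

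\emph{If $A'$ is a successor of $A$, then $\alpha(A)<\alpha(A')$ and $\beta(A')<\beta(A)$.} Put $j=j(A)$ and $j'=j(A')$, so that $j'\ge j$. Since $A'\subsetneq A$,
\[
\kappa(A')-\kappa(A)>M^{j'}-M^j\ge0 .
\]
The inequality for $\beta$ follows because $(A')^+\cup(A')^n\subseteq A^+\cup A^n$. For $\alpha$, the elements of $A^+\setminus(A')^+$ are children of $p_j,\dots,p_{j'-1}$. There are none if $j'=j$. If $j'>j$, their total weight is at most $3\nu M^{j'-1}\le M^{j'}-M^j$.
\end{proof}

\section{Velocity fans that are projective}\label{s:velocity}

\begin{proposition}\label{prop:velproj}
If $\cT$ has at most two fertile vertices at each depth, then $\cF(\cT)$ is projective.
\end{proposition}

We induct on $n$ and apply Lemma \ref{lem:tower}(b) to truncation. Write $V^n=\{u_1<_\cT\dots<_\cT u_N\}$ and $\delta_i=\delta(u_i,u_{i+1})$. Let $y=(y_1,\dots,y_{N-1})$ be the last block of $\Gamma(H)$. It is a coordinate system on each fiber, and the events of vertices of depth less than $n$ are constant on each fiber.

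\subsection{Positions at the time of separation}

Suppose there are two fertile vertices $p<_\cT p'$ of depth $n-1$, and that $u_1,\dots,u_a$ are the children of $p$. Put $r=\delta(p,p')$. Let $\Theta$ consist of $r$ and the events $\delta(x,x')$, where $x\ne x'$ are ancestors of $p$ and $p'$ of equal depth. Each $\theta\in\Theta$ is an event of every $u_i$ and satisfies $\theta\ge r$.

Let $R$ be the set of times $t>r$ at which the class of $p'$ lexicographically precedes that of $p$. It is a union of bounded intervals with endpoints in $\Theta$. Finally, put
\[
z(u)=\int_{-\infty}^r\bigl(\pos_{S_t}(u)-1\bigr)\,dt=\sum_{A:\ p,p'\in\pi(A),\ u\in A^+}\ell(A).
\]
This function is piecewise-linear by Lemma \ref{lem:PL}(b).

\begin{lemma}\label{lem:z}
For $i\neq a$,
\[
\max(y_i,r)=\max(\delta_i,r)\qquad\text{and}\qquad z(u_{i+1})-z(u_i)=\max(r-y_i,0).
\]
Moreover,
\[
z(u_{a+1})-z(u_a)=r-y_a+2|R|+\sum_{i\ne a}\bigl|R\cap(y_i,\infty)\bigr| .
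\]
\end{lemma}

\begin{proof}
Put $D_i(t)=\pos_{S_t}(u_{i+1})-\pos_{S_t}(u_i)$. By \eqref{eq:Gamma},
\[
y_i=r-\bigl(z(u_{i+1})-z(u_i)\bigr)+\int_r^\infty\bigl(1-D_i(t)\bigr)\,dt .
\]
Let $i\ne a$. For $t>r$, we have $D_i(t)=0$ if $t\le\delta_i$ and $D_i(t)=1$ otherwise. So the integral is $\max(\delta_i-r,0)$. The difference $z(u_{i+1})-z(u_i)$ is positive if $\delta_i<r$ and zero otherwise. This proves the first two formulas.

Now let $i=a$ and $t>r$. The integrand vanishes unless $t\in R$. For $t\in R$, the class of $u_{a+1}$ is first and the class of $u_a$ is last. The integrand is then the number of depth $n$ classes, which is $2+\#\{i\ne a:y_i<t\}$.
\end{proof}

List $V^n$ as $v_1,\dots,v_N$ by increasing $z$, breaking ties by $<_\cT$. For $t\le r$ all depth $n$ classes are siblings, so this list follows the order of the classes in $S_r$. For $t>r$ each class consists of consecutive children of $p$ or of $p'$. Hence every class at every time is an interval in the list, and the list extends $<_H$. Writing $g_l=\delta(v_l,v_{l+1})$, we obtain
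\begin{equation}\label{eq:g}
\delta(v_k,v_l)=\min(g_k,\dots,g_{l-1})\quad(k<l),\qquad z(v_{l+1})-z(v_l)=\max(r-g_l,0).
\end{equation}

\subsection{A support function in three scales}

\begin{proof}[Proof of Proposition \ref{prop:velproj}]
First suppose there are two fertile vertices of depth $n-1$. Define
\[
f_1=\sum_{i\ne a}\ \sum_{\theta\in\Theta}\max(y_i,\theta),\qquad
f_2=\sum_{i\le a<j}\bigl|z(u_j)-z(u_i)\bigr|,\qquad
f_3=-\sum_{u\in V^n}\ \sum_{\theta,\theta'}\min(\theta,\theta').
\]
In $f_3$, the inner sum runs over all pairs of events of $u$, including equal pairs.

These functions are piecewise-linear. For $f_3$ this is Lemma \ref{lem:PL}(c). The same lemma applies to $f_1$, since $\max(y_i,\theta)=\max(\delta_i,\theta)$ by Lemma \ref{lem:z}. For $f_2$, the sign of $z(u_j)-z(u_i)$ records how $u_i$ and $u_j$ compare under $<_H$, so it depends only on the type.

Let $O$ be a small ball in a fiber, cut in two by a wall. We check the hypothesis of Lemma \ref{lem:tower}(b).

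The function $f_1$ is convex on $O$. Suppose it is affine there. Then no $y_i$ with $i\neq a$ takes a value in $\Theta$ on $O$. By Lemma \ref{lem:z}, all differences $z(v)-z(u)$ are affine on $O$, and so $f_2$ is convex on $O$.

Suppose $f_2$ is also affine on $O$. Each $z(u_j)-z(u_i)$ with $i\le a<j$ involves $y_a$, so it is nonconstant and hence has constant nonzero sign on $O$. Thus $<_H$ is one and the same total order $v_1,\dots,v_N$ throughout $O$.

Each $g_l$ is now affine on $O$. Indeed, if $(v_l,v_{l+1})=(u_i,u_{i+1})$ with $i\ne a$ and $y_i>r$, then $g_l=y_i$. Otherwise $g_l\le r$, and $g_l=r-z(v_{l+1})+z(v_l)$. By \eqref{eq:g}, the map $g$ determines $H$ on $O$, so $g$ is an affine coordinate system on $O$. Each event is a constant or a minimum of coordinates $g_l$. Therefore every summand of $f_3$ is convex on $O$.

Finally, suppose $f_3$ is affine on $O$. Then so is every summand. The pairs $\theta=\theta'$ show that each event is affine on $O$. The other pairs show that two events of a vertex are either identical or strictly ordered on $O$. By Lemma \ref{lem:PL}(c) the type is constant on $O$, which is impossible since $O$ is cut by a wall.

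If there is only one fertile vertex of depth $n-1$, then $<_H$ is $<_\cT$ on $V^n$, and $y_i=\delta_i$. The argument for $f_3$ then applies by itself, with $g=y$.
\end{proof}

\section{Crossing chords}\label{s:chords}

Let $\Phi$ be a projective layered realization, and suppose that $\cT$ has three fertile vertices $q_1<_\cT q_2<_\cT q_3$ of the same depth.

By Theorem \ref{thm:BBP} and Lemma \ref{lem:tower}(a), the truncations of $\Phi$ are projective. They are unimodular if $\Phi$ is, because integral histories lift to integral histories and lattice points lift to lattice points. So we may assume that the $q_i$ have depth $n-1$.

\subsection{A dodecagon and its chords}

Let $a_i$ be the last child of $q_i$, and let $x_1<_\cT\dots<_\cT x_e$ be the other vertices of depth $n$. For a state $S$, write $\overline S=\Phi(H_S)-\Phi(H_\bullet)$. Let $X\cong\bR^{e+2}$ be the space of vectors supported on the last block of coordinates.

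A state whose truncation is $\bullet$ is an ordered partition of $V^n$, and it satisfies $\overline S\in X$. We use the states
\[
R_s=x_1|\cdots|x_s|\,\text{rest}\quad(1\le s\le e),\qquad S_\omega=x_1|\cdots|x_e|\,\omega,
\]
where $\omega$ is an ordered partition of $\{a_1,a_2,a_3\}$ with at least two blocks. Let $\Lambda$ be the plane $X/\langle\overline R_1,\dots,\overline R_e\rangle$, and let $v_\omega\in\Lambda$ be the image of $\overline S_\omega$.

Let $P$ be a polytope whose outer normal fan is the fan of $\Phi$, and let $\overline P$ be its projection to $X^*$. The normal fan of $\overline P$ is the restriction of our fan to $X$. Its cones correspond to the bracketings with minimal truncation.

The vectors $\overline R_s$ generate one of these cones. The larger ones arise only by bracketing and ordering $a_1,a_2,a_3$, which can be done freely since their parents are distinct. So the face $Q$ of $\overline P$ maximizing all $\overline R_s$ is a dodecagon parallel to $\Lambda^*$. Writing $i$ for $a_i$, its edges $E_\omega$ have outer normals $v_\omega$ and occur in the cyclic order
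\begin{equation}\label{eq:cycle}
\begin{gathered}
12|3,\quad 1|2|3,\quad 1|23,\quad 1|3|2,\quad 13|2,\quad 3|1|2,\\
3|12,\quad 3|2|1,\quad 23|1,\quad 2|3|1,\quad 2|13,\quad 2|1|3 .
\end{gathered}
\end{equation}

Let $\{i,j,l\}=\{1,2,3\}$, and suppose that $S$ is a state of $\pi(\cT)$ in which $q_i$ and $q_j$ share a class that does not contain $q_l$. We extend $S$ to two states $U_{ij}\prec U_{i|j}$ of $\cT$. In both, $a_l$ and the $x_s$ are alone in their classes. Among siblings, the $x_s$ come first, in their given order. In $U_{ij}$ the vertices $a_i$ and $a_j$ share a class, and in $U_{i|j}$ they are separate with $a_i$ below $a_j$. These states have the same truncation, so $\overline U_{i|j}-\overline U_{ij}\in X$. Let $w_{i|j}$ be the image of this vector in $\Lambda$.

\begin{lemma}\label{lem:chord}
There is a chord of $Q$ from $E_{ij|l}$ to $E_{l|ij}$ along which $w_{i|j}$ is constant. If $\Phi$ is unimodular, then $w_{i|j}$ together with either $v_{ij|l}$ or $v_{l|ij}$ is a basis of the lattice $\Lambda_\bZ$, the image of $X\cap\bZ^m$.
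\end{lemma}

\begin{proof}
Let $\omega$ be $ij|l$ or $l|ij$. Then
\[
R_1\prec\dots\prec R_e\prec S_\omega\prec U_{ij}\prec U_{i|j}
\]
is a chain of states, so the corresponding vectors lie in a common cone. Choose a point $b_\omega\in P$ which maximizes all of them. Its projection to $X^*$ lies on $E_\omega$. The points $b_{ij|l}$ and $b_{l|ij}$ both maximize $\overline U_{ij}$ and $\overline U_{i|j}$, so the difference of these functionals takes the same value on them. Their projections are the ends of the desired chord.

Now let $\Phi$ be unimodular. A combination \eqref{eq:chain} is integral only if its coefficients are. So $\Phi(H_\bullet)$ and the vectors of the chain form part of a basis of $\bZ^m$. The same is then true of the $e+2$ vectors $\overline R_1,\dots,\overline R_e,\overline S_\omega,\overline U_{i|j}-\overline U_{ij}$. These lie in $X$, so they are a basis of $X\cap\bZ^m$.
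\end{proof}

By \eqref{eq:cycle}, the six edges $E_{ij|l}$ and $E_{l|ij}$ are pairwise disjoint, and the ends of chords for different pairs $\{i,j\}$ alternate around $Q$. Hence \emph{chords for different pairs cross at an interior point of $Q$, and are not parallel.}

A suitable state $S$ always exists for the pairs $\{1,2\}$ and $\{2,3\}$. Take one class at each depth less than $n-1$, and cut $V^{n-1}$ into an initial and a final segment of $<_\cT$. For $\{1,2\}$ cut just after $q_2$, and for $\{2,3\}$ cut just before $q_2$.

\subsection{Two parallel chords}

\begin{proof}[Proof of Theorem \ref{thm:velocity}]
Proposition \ref{prop:velproj} gives sufficiency. For necessity, suppose that $\Gamma$ is projective and that there are three fertile vertices of the same depth. Take $\Phi=\Gamma$ above.

By \eqref{eq:rho}, we may identify $X$ with the functions on $V^n$ modulo constants, in such a way that the last block of $\overline S$ is $\pos_S$. The $\overline R_s$ span the functions which are constant on $\{a_1,a_2,a_3\}$. So restriction to these three vertices identifies $\Lambda$ with $\bR^3/\langle(1,1,1)\rangle$.

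Use the two states $S$ just described. Passing from $U_{12}$ to $U_{2|1}$ raises the positions of $a_1$ and $a_3$ by one and fixes that of $a_2$. Passing from $U_{23}$ to $U_{3|2}$ raises the position of $a_2$ by one and fixes the other two. Thus
\[
w_{2|1}=(1,0,1)=-(0,1,0)=-w_{3|2}\neq0\quad\text{in }\Lambda .
\]
The chords for $\{1,2\}$ and $\{2,3\}$ are therefore parallel, a contradiction.
\end{proof}

\subsection{Three unimodular chords}

Call a chord of a rational polygon \emph{unimodular} if it has a primitive lattice direction $d$ and each of its ends lies on a specified edge whose primitive normal $v$ satisfies $v(d)=\pm1$.

\begin{lemma}\label{lem:three}
A rational polygon cannot have three unimodular chords which cross pairwise at interior points and whose six ends lie on six pairwise disjoint specified edges.
\end{lemma}

\begin{proof}
Consider the lattice distances, measured along the chords, from the ends to the crossing points. Let $\lambda>0$ be the least of them. Say it is attained between an end $x$ of the chord $c$ and the point $o=c\cap c'$. Let $v$ be the primitive outer normal of the edge at $x$. By unimodularity, the maximum of $v$ on the polygon is $v(o)+\lambda$.

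Let $c''\ne c$ be one of the chords, with primitive direction $d$, and suppose it has a crossing point $o'$ with $v(o')=v(o)$. Both ends of $c''$ are at lattice distance at least $\lambda$ from $o'$, and neither maximizes $v$. So $\lambda|v(d)|<\lambda$. Since $v(d)$ is an integer, $v$ is constant on $c''$.

Applying this to $c'$ at $o$ shows that $v=v(o)$ along $c'$. We may then apply it to the third chord at its crossing with $c'$. These two chords are thus parallel, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:insertion}]
By Proposition \ref{prop:Z}, $\cI(\cT)$ is a complete fan with face poset $\cK(\cT)$. The map $Z\circ\Gamma^{-1}$ carries the cones of $\cF(\cT)$ linearly onto those of $\cI(\cT)$ and restricts to a bijection of $\bZ^m$. So it is a piecewise-unimodular isomorphism. The same proposition gives (2)$\Rightarrow$(3), and Proposition \ref{prop:insproj} gives (1)$\Rightarrow$(2).

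Suppose that (3) holds and (1) fails. Then we may choose $q_1,q_2,q_3$ above so that they are not all siblings. We claim that a suitable state $S$ also exists for the pair $\{1,3\}$. Again take one class at each depth less than $n-1$ and two classes at depth $n-1$. If $q_1$ and $q_2$ are not siblings, let the lower class consist of $q_2$ and its earlier siblings. Otherwise $q_2$ and $q_3$ are not siblings, and we let the upper class consist of $q_2$ and its later siblings. In either case the other class contains $q_1$ and $q_3$.

Lemma \ref{lem:chord} now gives three chords of $Q$. Each is unimodular, since its direction is the vector dual to $v_\omega$ in the basis $(v_\omega,w_{i|j})$, for $\omega$ either of its ends. This contradicts Lemma \ref{lem:three}.
\end{proof}

\section{Delzant polytopes and permutahedroids}\label{s:delzant}

For a state $S$, let $\Pi(S)$ be the set of pairs of distinct vertices that share a class. Two collisions below a common bracketing are \emph{nested} if the subtrees growing from their fusion classes are disjoint, or if one of $\Pi(\sC)$ and $\Pi(\sC')$ contains the other.

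By \cite[\S5]{BBP24}, each history is uniquely the sum of a multiple of $H_\bullet$ and a positive combination of the $H_\sC$ for a set of pairwise nested collisions. The resulting subdivision is the \emph{canonical triangulation}. It is flag, and its image under $\Gamma$ is smooth modulo $\one$.

\begin{proposition}\label{prop:triang}
The image of the canonical triangulation under any projective realization is a projective fan.
\end{proposition}

\begin{proof}
For $S$ a collision or $\bullet$, put $\gamma(S)=-3^{|\Pi(S)|}$. Let $\phi$ be the function which is linear on the cones of the triangulation and satisfies $\phi(H_S)=\gamma(S)$.

Fix $H\in\tau^\met(\sB)$. The expressions $H=\lambda_\bullet H_\bullet+\sum_{\sC\le\sB}\lambda_\sC H_\sC$ with all $\lambda_\sC\ge0$ form a compact set. Choose one which minimizes $\sum_S\lambda_S\gamma(S)$, and suppose it uses two collisions $\sC,\sC'$ which are not nested.

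The functions $\delta$ are linear on $\tau^\met(\sB)$. So by \eqref{eq:chain}, $H_\sC+H_{\sC'}=H_S+H_{S'}$ for states with
\[
\Pi(S)=\Pi(\sC)\cup\Pi(\sC'),\qquad \Pi(S')=\Pi(\sC)\cap\Pi(\sC').
\]
The subtrees growing from the fusion classes of $\sC$ and $\sC'$ meet, so $S$ has a single fusion class and is a collision or $\bullet$. The set $\Pi(S)$ is strictly larger than both $\Pi(\sC)$ and $\Pi(\sC')$, so $\gamma(S)<\gamma(\sC)+\gamma(\sC')$. Also $H_{S'}$ is a sum of collisions, on which $\gamma$ is negative. Exchanging a small multiple of $H_\sC+H_{\sC'}$ for the same multiple of $H_S+H_{S'}$ therefore lowers the sum, a contradiction.

So the nested expression is the unique minimizer. This says that $\phi$ is convex on $\tau^\met(\sB)$ and that its domains of linearity there are the maximal cones of the triangulation. Adding a small multiple of $\phi$ to a strictly convex function for the realization completes the proof.
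\end{proof}

A polytope is a \emph{permutahedroid} if its normal fan has a piecewise-linear map which is invertible and unimodular on each cone, and which takes each cone onto a union of cones in the braid arrangement. By \cite[\S6.1]{BBP24}, every velocity fan has such a map.

\begin{proof}[Proof of Corollary \ref{cor:delzant}]
The fan $\cI(\cT)$ is rational and projective, so it is the normal fan of a lattice polytope. Composing the map just mentioned with the piecewise-unimodular isomorphism $\Gamma\circ Z^{-1}$ shows that this polytope is a permutahedroid. The same isomorphism fixes $\one$ and shows that the canonical triangulation of $\cI(\cT)$ is smooth modulo $\one$. This triangulation is projective by Proposition \ref{prop:triang}, so it is the normal fan of a Delzant polytope.
\end{proof}

\end{document}
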